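\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,height=220mm,width=150mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\hh{\mathbf{h}}
\def\II{\mathbf{I}}
\def\codim{\operatorname{codim}}

\begin{document}

\title{Multilinear Fractional Integrals Below $L^1$ and Brascamp--Lieb Inequalities on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenig and Stein found that multilinear fractional integrals
\[
\int \frac{f_1(l_1(x,y))\cdots f_k(l_k(x,y))}{|y|^{\lambda}}\,dy
\]
can be bounded into $L^q$ with $q<1$. Christ found that, for three functions on the line, the range of indices depends on whether a cross-ratio is rational. We study this range for arbitrary linear maps $l_j$ and reduce it to a local problem. For the local problem, in which mixed norms are allowed, we prove that an estimate furnished by the Brascamp--Lieb inequality can be improved if and only if a dimension inequality for subspaces over $\Q$ is strict. The proof rests on an inverse theorem for the Brascamp--Lieb inequality. We also solve the local mixed-norm problem for almost all linear maps. For $1<p_j\le\infty$ and $0<q\le1$, we characterize the boundedness of the Kenig--Stein operator for every invertible coefficient matrix, endpoints included.
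\end{abstract}

\section{Introduction and the Main Results}

Multilinear fractional integrals are the positive counterparts of multilinear singular integrals. Let $1\le n<N$ and $\lambda>0$, and let $l_j:\R^N\to\R^{n_j}$, $1\le j\le k$, be surjective linear maps. Put
\[
T_\lambda f(x)=\int_{\R^{N-n}}\frac{f_1(l_1(x,y))\cdots f_k(l_k(x,y))}{|y|^\lambda}\,dy,\qquad x\in\R^n .
\]
Kenig and Stein \cite{KS} considered the case $n_j=n$, $N=kn$. Assuming that $A=(l_1,\dots,l_k)$ and two families of its submatrices are invertible, they obtained bounds from $L^{p_1}\times\dots\times L^{p_k}$ to $L^q$ which include values $q<1$. See also \cite{G,GK}.

Chen and Sun \cite{CS} weakened these assumptions by extending $T_\lambda$ to a linear operator on a mixed-norm Lebesgue space. Such an extension exists only when $q\ge1$ \cite[Lemma 4.4]{CS}, and methods based on duality, as in \cite{BLO}, have the same limitation. For $q<1$, the case of two functions is settled in \cite{CS2}. With more functions, conditions on ranks no longer suffice. Christ \cite{Ch} showed that the local operator with factors $f_j(x-\theta_jy)$, $j=1,2,3$, on the line has estimates beyond those obtained from $q=1$ exactly when the cross-ratio of $0,\theta_1,\theta_2,\theta_3$ is rational. This is related to the sum-difference inequalities of Bourgain \cite{Bo} and Katz and Tao \cite{KT}; see \cite{T2} for recent work.

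In this paper we decide when such an improvement occurs, for any number of functions, any dimensions, any linear maps and any mixed norms. We begin with the local operator
\[
Sf(x)=\chi_{\{|x|\le1\}}\int_{|y|\le1}f_1(l_1(x,y))\cdots f_k(l_k(x,y))\,dy .
\]
Let $\vec p_j=(p_{j,1},\dots,p_{j,n_j})$ with $0<p_{j,i}\le\infty$. The norm of $L^{\vec p_j}$ is computed by taking the $L^{p_{j,1}}$ norm in the first coordinate, then the $L^{p_{j,2}}$ norm in the second, and so on. Set $a=(a_{j,i})=(1/p_{j,i})$. We call $(a,q)$ \emph{admissible} if $S$ is bounded from $L^{\vec p_1}\times\dots\times L^{\vec p_k}$ to $L^q$. We take $0<q\le1$ throughout, since for $q>1$ duality leads to the case $q=1$ with one more function.

Let $E$ be the space of real row vectors of length $N$. Denote by $U_{j,i}$ the span of the rows $i,\dots,n_j$ of $l_j$, with $U_{j,n_j+1}=0$. Denote by $U_0$ the span of the $n$ coordinates of $x$. For a function $e$ on the subspaces of $E$, write
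\[
\langle a,e\rangle=\sum_{j,i}a_{j,i}\big(e(U_{j,i})-e(U_{j,i+1})\big).
\]
Put $\tilde a_{j,i}=\max_{i'\le i}a_{j,i'}$. The Brascamp--Lieb inequality applies to $S$ when
\begin{equation}\label{BL}
\langle \tilde a,\dim(\,\cdot\,\cap K)\rangle\le\dim K\qquad\text{for every real subspace }K\subset E.
\end{equation}
For ordinary Lebesgue spaces, this says that $\sum_j\dim(U_{j,1}\cap K)/p_j\le\dim K$.

Now regard $E$ as a vector space over $\Q$. For a finite-dimensional $\Q$-subspace $W\subset E$, let $e_W(U)=\dim_\Q(W\cap U)$, and define
\[
\kappa(a,q)=\sup_{W\ne0}\frac{\langle a,e_W\rangle}{\dim_\Q W+(1/q-1)\dim_\Q(W\cap U_0)} .
\]
Our main result is the following.

\begin{Theorem}\label{main}
Let $0<q\le1$.
\begin{enumerate}
\item If $(a,q)$ is admissible, then $\kappa(a,q)\le1$.
\item Suppose that \eqref{BL} holds. Then $(a,q)$ is admissible. Moreover, $((1+\varepsilon)a,q)$ is admissible for some $\varepsilon>0$ if and only if $\kappa(a,q)<1$.
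\end{enumerate}
\end{Theorem}

The number $\kappa$ records what happens for almost periodic functions. Thus the Brascamp--Lieb range can be crossed unless such functions prevent it. For almost all linear maps, they do prevent it.

\begin{Corollary}\label{generic}
Suppose that the entries of $l_1,\dots,l_k$ are algebraically independent over $\Q$, and let $0<q\le1$. Then $(a,q)$ is admissible if and only if \eqref{BL} holds.
\end{Corollary}

Next we pass to $T_\lambda$ on ordinary Lebesgue spaces, so that $a_{j,i}=1/p_j$. Write $D_jx=l_j(x,0)$.

\begin{Theorem}\label{frac}
Let $1\le p_j\le\infty$ and $0<q\le1$. If $T_\lambda$ is bounded from $L^{p_1}\times\dots\times L^{p_k}$ to $L^q$, then $(a,q)$ is admissible and the following hold.
\begin{enumerate}
\item $\sum_j n_j/p_j=n/q+N-n-\lambda$.
\item $(\dim V)/q\le\sum_j(\dim D_jV)/p_j$ for every subspace $V\subset\R^n$.
\item Let $V_*$ be the largest subspace with equality in {\rm(ii)}. Put $q_*=q$ if $V_*\ne\R^n$, and $q_*=1$ if $V_*=\R^n$. Then
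\[
\sum_{j:\,D_jV_*\ne\R^{n_j}}\frac1{p_j}\ge\frac1{q_*}.
\]
\end{enumerate}
Conversely, if {\rm(i)--(iii)} hold and $((1+\varepsilon)a,q_*)$ is admissible for some $\varepsilon>0$, then $T_\lambda$ is bounded.
\end{Theorem}

The subspace $V_*$ exists because the difference of the two sides in (ii) is nonnegative and submodular in $V$. If $A$ is surjective, then the spaces $U_{j,1}$ are independent, and \eqref{BL} only requires $1/p_j\le1$. So the two other assumptions of Kenig and Stein can be removed.

\begin{Corollary}
Suppose that $A=(l_1,\dots,l_k)$ is surjective, $1<p_j\le\infty$ and $0<q\le1$. Then $T_\lambda$ is bounded if and only if conditions {\rm(i)--(iii)} of Theorem~\ref{frac} hold.
\end{Corollary}

For the operators introduced by Grafakos \cite{G}, the criterion takes a simple form. Let $k\ge3$ and $l_j(x,y)=x-\theta_jy$ for $x,y\in\R^n$, where $\theta_0=0,\theta_1,\dots,\theta_k$ are distinct real numbers. Put
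\[
\gamma_j=\frac{(\theta_j-\theta_2)(\theta_3-\theta_1)}{(\theta_j-\theta_1)(\theta_3-\theta_2)}\quad(j\ne1),\qquad \mathbb F=\Q(\gamma_4,\dots,\gamma_k).
\]

\begin{Corollary}\label{slopes}
Fix $1/2<q<1$. Consider $1<p_j<\infty$ and $0<\lambda<n$ with $\sum_j1/p_j=1/q+1-\lambda/n$. Then $T_\lambda$ is bounded when $\sum_j1/p_j<2$. Furthermore:
\begin{enumerate}
\item If $\gamma_0\notin\mathbb F$, then $T_\lambda$ is unbounded when $\sum_j1/p_j>2$.
\item If $\gamma_0\in\mathbb F$, then $T_\lambda$ is bounded for all $(1/p_j)$ in a neighbourhood of the set $\{a\in(0,1)^k:\sum_ja_j=2\}$.
\end{enumerate}
\end{Corollary}

For $k=3$ and $n=1$ this is Christ's dichotomy. Two questions are left open. We do not compute the best $\varepsilon$ in Theorem~\ref{main}; already for three rational slopes this is a sum-difference problem. Also, Theorem~\ref{frac} does not decide the boundedness of $T_\lambda$ when $(a,q)$ is admissible but its last hypothesis fails.

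The main step is Theorem~\ref{inverse}. It says that a random vector which saturates the Brascamp--Lieb inequality, up to a small fraction of its entropy, can be replaced by a subspace over $\Q$. No relation among the $l_j$ is assumed, so the additive structure has to be extracted from the subspace condition itself. We first show that the random vector has small doubling, and then that it is almost invariant under a ring of matrices.

Several ingredients are known. The passage to entropy follows Carlen and Cordero-Erausquin \cite{CC}. The inequalities for entropies of sums, including the Balog--Szemer\'edi--Gowers argument in Lemma~\ref{doubling}, come from \cite{T1,KM,GGMT}. The link between Brascamp--Lieb data and noncommutative rank is from \cite{GGOW}. Spans of monomials were used for a similar purpose in \cite{KL}. Exact extremizers of the Brascamp--Lieb inequality were described in \cite{V}.

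Section 2 contains preliminary results, and Section 3 the inverse theorem. Theorem~\ref{main} and Corollary~\ref{generic} are proved in Section 4, Theorem~\ref{frac} in Section 5, and Corollary~\ref{slopes} in Section 6.

\section{Preliminary Results}

\subsection{The Brascamp--Lieb Inequality}

We use three results of Bennett, Carbery, Christ and Tao \cite[Section 2]{BCCT}.

\begin{Proposition}\label{bcct}
Let $B_j$ be surjective linear maps defined on a Euclidean space $H$, and let $0\le c_j\le1$. The inequality
\[
\int_\Omega\prod_j\varphi_j(B_jz)^{c_j}\,dz\lesssim\prod_j\|\varphi_j\|^{c_j},\qquad\varphi_j\ge0,
\]
holds in each of the following cases.
\begin{enumerate}
\item $\Omega$ is a ball, $\|\cdot\|$ is the $L^1$ norm, and $\codim V\ge\sum c_j\codim B_jV$ for all subspaces $V\subset H$.
\item $\Omega=H$, $\|\varphi\|=\sum_Q\sup_Q\varphi$ with $Q$ running over the unit lattice cubes, and $\dim V\le\sum c_j\dim B_jV$ for all $V$.
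\item $\Omega=H$, $\|\cdot\|$ is the $L^1$ norm, and $\dim V\le\sum c_j\dim B_jV$ for all $V$, with equality for $V=H$.
\end{enumerate}
\end{Proposition}

Let $U_j\subset E$ be the row space of $B_j$. If $K$ is the annihilator of $V$, then $\codim B_jV=\dim(U_j\cap K)$. So the condition in (i) reads
\begin{equation}\label{sub}
\sum_jc_j\dim(U_j\cap K)\le\dim K\qquad\text{for all subspaces }K\subset E.
\end{equation}
We call $K$ \emph{critical} if it gives equality in \eqref{sub}.

A real function $\phi$ on subspaces is \emph{submodular} if $\phi(K+K')+\phi(K\cap K')\le\phi(K)+\phi(K')$, and \emph{supermodular} if $-\phi$ is submodular. The next lemma is an abstract form of the induction in \cite{BCCT}.

\begin{Lemma}\label{poly}
Let $U_j\subset E$ and $c_j\ge0$.
\begin{enumerate}
\item If \eqref{sub} holds and $d$ is nondecreasing and supermodular with $d(0)=0$, then $\sum c_jd(U_j)\le d(E)$.
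\item If $\dim E/K\le\sum c_j\dim(U_j+K)/K$ for all $K$, and $\phi\ge0$ is submodular with $\phi(0)=0$, then $\phi(E)\le\sum c_j\phi(U_j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (ii) we may assume that $\phi$ is nondecreasing. Indeed, $K\mapsto\inf_{K'\supset K}\phi(K')$ is nonnegative, nondecreasing and submodular, is at most $\phi$, and agrees with $\phi$ at $E$.

We omit the spaces $U_j=0$ and use induction on $\dim E$. Each hypothesis defines a polyhedron of vectors $c\ge0$. It is bounded in (i), while in (ii) its unbounded directions only increase the right-hand side. So we may assume that $c$ is a vertex.

Suppose that some $K\ne0,E$ gives equality in the hypothesis. Then the hypothesis holds for the spaces $U_j\cap K$ in $K$ and for the spaces $(U_j+K)/K$ in $E/K$. Apply the induction hypothesis to $d$ on $K$ and to $d-d(K)$ on $E/K$. Adding the results and using
\[
d(U_j)\le d(U_j\cap K)+d(U_j+K)-d(K),
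\]
we get (i). The argument for (ii) is the same with the inequalities reversed.

If there is no such $K$, then at most one $c_j$ is nonzero. In (i), testing with $K=U_j$ gives $c_j\le1$. In (ii), testing with $K=U_j$ and $K=0$ gives $U_j=E$ and $c_j\ge1$. In both cases the conclusion follows.
\end{proof}

\subsection{Noncommutative Rank}

Let $\mathcal B$ be a linear space of real square matrices such that $\dim\sum_{B\in\mathcal B}B\mathcal V\ge\dim\mathcal V$ for every subspace $\mathcal V$. Then $\mathcal B\otimes M_t(\R)$ contains an invertible matrix for some $t\ge1$; see \cite{FR,IQS}. We need the following consequence.

\begin{Lemma}\label{theta}
Suppose that the $c_j$ are rational, \eqref{sub} holds and $E$ is critical. Then there are $r\ge1$, a finite set of indices $\alpha$ with labels $j(\alpha)$, each label $j$ occurring $rc_j$ times, and integers $t_{\alpha s}$, such that the map
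\begin{equation}\label{Th}
\Theta(z_1,\dots,z_r)=\Big(B_{j(\alpha)}\sum_st_{\alpha s}z_s\Big)_\alpha
\end{equation}
on $(\R^N)^r$ is invertible.
\end{Lemma}

\begin{proof}
Choose $r$ with all $rc_j$ integers, and let $\mathcal B$ be the space of maps \eqref{Th} with real $t_{\alpha s}$. They are square because $E$ is critical. Given $\mathcal V\subset(\R^N)^r$, let $V$ be the sum of its $r$ coordinate projections. Then $\sum_{B\in\mathcal B}B\mathcal V=\bigoplus_\alpha B_{j(\alpha)}V$. By \eqref{sub}, its dimension is at least $r\dim V\ge\dim\mathcal V$. The space $\mathcal B\otimes M_t(\R)$ consists of the maps \eqref{Th} with $r$ replaced by $tr$. For a suitable $t$, the determinant is therefore a nonzero polynomial in the $t_{\alpha s}$, and it is nonzero at some integer point.
\end{proof}

\subsection{Entropy}

We write $h$ for differential entropy and $I$ for mutual information. Let $Z$ be a bounded random vector in $\R^N$ with finite entropy. For $K\subset E$, let $Z_K$ be the vector of values at $Z$ of a basis of $K$. A change of basis alters $h(Z_K)$ by a constant. The entropy of any linear image of $Z$ is taken with respect to Lebesgue measure on the range of the map. For $K'\subset K$, the symbol $h(Z_K|Z_{K'})$ refers to the coordinates complementary to $K'$. We have
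\begin{align*}
h(Z_K)-h(Z_{K'})&=h(Z_K|Z_{K'})+O(1)\le O(1)\qquad(K'\subset K),\\
h(Z_K)+h(Z_{K'})-h(Z_{K+K'})-h(Z_{K\cap K'})&=I(Z_K;Z_{K'}|Z_{K\cap K'})+O(1),
\end{align*}
where the constants depend only on the subspaces and on the bound for $|Z|$.

To remove these constants, we pass to a limit. Fix numbers $M_\nu\to\infty$ and a free ultrafilter on $\mathbb N$. In Section 3, a random vector is a uniformly bounded sequence of random vectors, and $\hh$, $\II$ denote the limits of $h/M_\nu$, $I/M_\nu$ along the ultrafilter. If $\hh(Z)$ is finite, we call
\[
d(K)=-\hh(Z_K)
\]
the \emph{deficiency} of $Z$. It is finite, nondecreasing and supermodular, $d(0)=0$, and
\begin{equation}\label{defect}
d(K+K')+d(K\cap K')-d(K)-d(K')=\II(Z_K;Z_{K'}|Z_{K\cap K'}).
\end{equation}
The same is true if all entropies are conditioned on a variable $\omega$ with $\II(Z;\omega)<\infty$.

\section{An Inverse Theorem for the Brascamp--Lieb Inequality}

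\begin{Theorem}\label{inverse}
Suppose that $U_j\subset E$ and $c_j\ge0$ satisfy \eqref{sub}. Let $d$ be the deficiency of $Z$, and suppose that
\[
\sum_jc_jd(U_j)=d(E)>0 .
\]
Let $K_i'\subset K_i$ be finitely many pairs of subspaces with $d(K_i')=d(K_i)$. Then for every $\varepsilon>0$ there is a finite-dimensional $\Q$-subspace $W\ne0$ of $E$ such that
\[
\sum_jc_j\dim_\Q(W\cap U_j)\ge(1-\varepsilon)\dim_\Q W\qquad\text{and}\qquad W\cap K_i=W\cap K_i'\ \text{ for all }i.
\]
\end{Theorem}

\subsection{Reductions}

Among the subspaces $E'$ with $\sum c_jd(U_j\cap E')=d(E')>0$, choose one of least dimension. Replace $Z$ by $Z_{E'}$ and intersect all subspaces with $E'$. By supermodularity, $d(K_i\cap E')=d(K_i'\cap E')$. So we may assume that $E'=E$. We omit the indices with $c_j=0$ or $U_j=0$, and we rescale $M_\nu$ so that $d(E)=1$.

\begin{Lemma}\label{mu}
The space $E$ is critical, and $d$ vanishes on every other critical subspace. Moreover, there is a submodular function $\mu\ge d$ such that $\mu(E)=1$ and $\mu(U_j)=d(U_j)$ for all $j$.
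\end{Lemma}

\begin{proof}
Let $R\ne E$ be critical. The spaces $(U_j+R)/R$ satisfy \eqref{sub} in $E/R$. By Lemma~\ref{poly}(i),
\[
1\le\sum c_jd(U_j\cap R)+\sum c_j\big(d(U_j+R)-d(R)\big)\le d(R)+(1-d(R)).
\]
Hence $\sum c_jd(U_j\cap R)=d(R)$, and the minimality of $E$ gives $d(R)=0$.

Now take $R$ maximal among the critical subspaces other than $E$; note that $0$ is critical. Put
\[
\mu(K)=\frac{\dim(K+R)/R}{\dim E/R}.
\]
This function is submodular. In $E/R$, the inequality \eqref{sub} is strict for all nonzero proper subspaces. Given $K$, multiply the weights $c_j$ by $1-\eta\mu(K)$ and add the subspace $(K+R)/R$ with weight $\eta$. For small $\eta>0$, \eqref{sub} still holds in $E/R$. Lemma~\ref{poly}(i) gives
\[
1-\eta\mu(K)+\eta\,d(K)\le(1-\eta\mu(K))\sum c_jd(U_j+R)+\eta\,d(K+R)\le1 .
\]
Thus $d\le\mu$. Finally, $1=\sum c_jd(U_j)\le\sum c_j\mu(U_j)\le1$. So $\mu(U_j)=d(U_j)$ and $E$ is critical.
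\end{proof}

Square matrices $G$ act on $Z$ from the left and on $E$ from the right. We say that $G$ \emph{respects} $d$ if
\[
d(F)-d(F')\le d(FG)-d(F'G)
\]
whenever $F'\subset F$ and $F'$ contains all $w\in F$ with $wG=0$. Scalar matrices respect $d$.

\begin{Lemma}\label{vector}
Let $\mathcal G$ be a countable set of matrices which respect $d$, and let $d(F_0)>0$. Then there is a nonzero $v\in F_0$ such that, for all $G\in\mathcal G$ and all $i$, $vG\in K_i$ implies $vG\in K_i'$.
\end{Lemma}

\begin{proof}
Let $F\subset F_0$ have the least dimension subject to $d(F)>0$. A real vector space is not a countable union of proper subspaces. So there is a nonzero $v\in F$ for which $vG\in K_i$ implies $FG\subset K_i$. When this happens, put $F'=\{w\in F:wG\in K_i'\}$. Then
\[
d(F)-d(F')\le d(FG)-d(FG\cap K_i')\le d(K_i)-d(K_i')=0.
\]
Hence $F'=F$, and so $vG\in K_i'$.
\end{proof}

Number the indices so that $d(U_j)>0$ exactly for $j\le m$. Put $F_0=E$ and $F_i=U_1\cap\dots\cap U_i$ for $1\le i\le m$. There are two cases.

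\subsection{The Case $F_m\ne0$}

Testing \eqref{sub} with a line in $F_m$ gives $\sum_{j\le m}c_j\le1$. Since $\sum_{j\le m}c_jd(U_j)=1$, we get $\sum_{j\le m}c_j=1$ and $d(U_j)=1$ for $j\le m$. By supermodularity, $d(F_m)=1$. Apply Lemma~\ref{vector} to $F_m$ and the identity matrix. The space $W=\Q v$ has the required properties.

\subsection{The Case $F_m=0$}

The first lemma shows that a displacement along a fibre is almost independent of its starting point.

\begin{Lemma}\label{fibre}
Let $U$ be one of $U_1,\dots,U_m$. Let $Z^0,Z^1$ be copies of $Z$ which satisfy $Z^0_U=Z^1_U$ and are conditionally independent given this value. Then $Y=Z^1-Z^0$ satisfies $\II(Z^0;Y)=0$.
\end{Lemma}

\begin{proof}
The pair $(Z^0,Z^1)$ has a density on the linear space $\{z^0_U=z^1_U\}$, and $\hh(Z^0,Z^1)=-2+d(U)$. Put $d_Y(K)=-\hh(Y_K)$, which depends only on $K+U$. Then
\[
\Delta:=\II(Z^0;Y)=1-d(U)-d_Y(E)<\infty .
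\]
Let $d'(K)=-\hh(Z_K^0|Y)$. We have $d'(E)=1+\Delta$ and
\[
d'(U_j)\ge-\hh(Z^0_{U_j}|Y_{U_j})=-\hh(Z^0_{U_j},Z^1_{U_j})-d_Y(U_j)\ge2d(U_j)-d(U_j\cap U)-d_Y(U_j).
\]
Applying Lemma~\ref{poly}(i) to $d'$ and subtracting $\sum c_jd(U_j)=1$, we obtain
\begin{equation}\label{upper}
\sum_jc_j\big(d(U_j)-d(U_j\cap U)-d_Y(U_j)\big)\le\Delta .
\end{equation}

For $K\supset U$, define $\phi(K)=\mu(K)-\mu(U)-d_Y(K)$. This is a submodular function on the subspaces of $E/U$, with $\phi(U)=0$ and $\phi(E)=\Delta$. It is nonnegative, because conditioning $Y_K$ on $Z^0$ gives
\[
d_Y(K)\le d(K)-d(U)\le\mu(K)-\mu(U).
\]
By Lemma~\ref{mu},
\[
\phi(U_j+U)\le\mu(U_j)-\mu(U_j\cap U)-d_Y(U_j)\le d(U_j)-d(U_j\cap U)-d_Y(U_j).
\]
So \eqref{upper} implies $\sum c_j\phi(U_j+U)\le\Delta$.

On the other hand, let $U\subset K\ne E$. Then $d(K)>0$, so $K$ is not critical. Since $E$ is critical,
\[
\sum c_j\dim(U_j+K)/K=\dim E-\sum c_j\dim(U_j\cap K)>\dim E/K .
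\]
Only finitely many values occur here. Hence Lemma~\ref{poly}(ii) applies in $E/U$ with weights $(1-\eta)c_j$ for some $\eta>0$. It gives $\Delta\le(1-\eta)\Delta$, that is, $\Delta=0$.
\end{proof}

\begin{Lemma}\label{doubling}
There is a variable $\omega$ with $\II(Z;\omega)=0$ such that two copies $Z,Z'$, conditionally independent given $\omega$, satisfy $\hh(Z+Z'|\omega)=\hh(Z|\omega)$.
\end{Lemma}

\begin{proof}
Form a Markov chain $Z^0=Z,Z^1,\dots,Z^m$ in which $Z^i$ is obtained from $Z^{i-1}$ as in Lemma~\ref{fibre} with $U=U_i$. Put $Y_i=Z^i-Z^{i-1}$ and $\omega=Z^m-Z^0$. By the chain rule and the Markov property,
\[
\II(Z^0;\omega)\le\sum_i\II(Z^0,Y_1,\dots,Y_{i-1};Y_i)=\sum_i\II(Z^{i-1};Y_i)=0.
\]

We show by induction that $d(F_i)=\mu(F_i)$ and $\II(Z^0;Z^i|Z_{F_i})=0$. Note that $Z^0,\dots,Z^i$ have the same value $Z_{F_i}$. Both claims are clear for $i=0$. If they hold for $i-1$, then
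\[
d(F_{i-1}+U_i)+d(F_i)\ge d(F_{i-1})+d(U_i)=\mu(F_{i-1})+\mu(U_i)\ge\mu(F_{i-1}+U_i)+\mu(F_i).
\]
Since $d\le\mu$, equality holds throughout. Hence $d(F_i)=\mu(F_i)$, and \eqref{defect} gives $\II(Z_{F_{i-1}};Z_{U_i}|Z_{F_i})=0$. Therefore
\begin{align*}
\II(Z^0;Z^i|Z_{F_i})&\le\II(Z^0;Z^{i-1}_{U_i}|Z_{F_i})\\
&\le\II(Z^{i-1}_{F_{i-1}};Z^{i-1}_{U_i}|Z_{F_i})+\II(Z^0;Z^{i-1}|Z_{F_{i-1}})=0 .
\end{align*}
As $F_m=0$, we get $\II(Z^0;Z^m)=0$. Thus $\hh(Z,\omega)=-2$ and $\hh(\omega)=-1$.

Let $Z,Z'$ be conditionally independent given $\omega$. Then $\hh(Z,Z',\omega)=-3$. Each of the four vectors $Z$, $Z'$, $Z+\omega$, $Z'+\omega$ has the law of $Z$. So each of the pairs $(Z,Z'+\omega)$ and $(Z',Z+\omega)$ has entropy at most $-2$. As linear forms in $(Z,Z',\omega)$, the coordinates of these two pairs span everything, and their spans intersect in the span of the coordinates of $Z+Z'+\omega$. By \eqref{defect},
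\[
\hh(Z+Z'|\omega)\le\hh(Z+Z'+\omega)\le-2-2+3=-1=\hh(Z|\omega).
\]
The reverse inequality follows by conditioning on $Z'$.
\end{proof}

From now on, all entropies and all independence statements are conditional on $\omega$. This does not change $d$, because $\II(Z;\omega)=0$. The letters $Z',Z'',Z_s$ denote independent copies of $Z$. For $Y$ independent of $Z$, put
\[
\delta(Y)=\hh(Z+Y)-\hh(Z)=\II(Y;Z+Y).
\]
The data processing inequality gives, for every linear map $B$ and for independent $Y,Y'$,
\begin{equation}\label{dp}
\hh(B(Z+Y))\le\hh(BZ)+\delta(Y),\qquad\delta(Y+Y')\le\delta(Y)+\delta(Y').
\end{equation}

\begin{Lemma}\label{ring}
The set $\mathcal A=\{G:\delta(GZ')=0\}$ is a ring containing the identity, and its elements respect $d$.
\end{Lemma}

\begin{proof}
The identity belongs to $\mathcal A$ by Lemma~\ref{doubling}. Since
\[
\hh(Z-Z')+\hh(Z'')\le\hh(Z+Z'',Z'+Z'')\le2\hh(Z),
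\]
we also have $\hh(Z-Z')=\hh(Z)$.

Let $G_1,G_2\in\mathcal A$ and $Y_i=G_iZ''$. Then
\begin{align*}
\hh(Z+Y_1-Y_2)&\le\hh(Z+Y_1-Z'-Y_2)\\
&\le\hh(Z-Z')+\II(Y_1,Y_2;Z+Y_1,Z'+Y_2)\le\hh(Z)+\delta(Y_1)+\delta(Y_2).
\end{align*}
So $G_1-G_2\in\mathcal A$. Similarly, $G_1G_2\in\mathcal A$, because
\[
\hh(Z+G_1G_2Z')\le\hh\big(Z+G_1(Z''+G_2Z')\big)\le\hh(Z+G_1Z'')+\II(Z';Z''+G_2Z')=\hh(Z).
\]

Finally, let $G\in\mathcal A$ and $X=Z+GZ'$. By \eqref{dp}, $\hh(X_F)=-d(F)$ for all $F$. Suppose that $F'\subset F$ contains all $w\in F$ with $wG=0$. Then $G$ induces an isomorphism from $F/F'$ to $FG/F'G$. Consequently,
\[
d(F')-d(F)=\hh(X_F|X_{F'})\ge\hh(X_F|X_{F'},Z)=\hh(Z'_{FG}|Z'_{F'G})=d(F'G)-d(FG).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{inverse}]
The vectors $c'\ge0$ which satisfy \eqref{sub} and make $E$ critical form a rational polytope containing $c$. Write $c$ as a convex combination, with positive coefficients, of some of its vertices. By Lemma~\ref{poly}(i), each of these vertices $c'$ satisfies $\sum c_j'd(U_j)=1$.

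Fix such a $c'$ and take $\Theta$ from Lemma~\ref{theta}. Let $\mathbf Z=(Z_1,\dots,Z_r)$, so that $\hh(\Theta\mathbf Z)=-r$. Fix $\alpha$, and let $Y$ be the vector whose $\alpha$-th block is $B_{j(\alpha)}Z'$ and whose other blocks vanish. Integer multiples of the identity lie in $\mathcal A$. Hence, by \eqref{dp}, each block of $\Theta\mathbf Z+Y$ with label $j$ has entropy at most
\[
\hh\Big(B_j\big(Z+Z'+\textstyle\sum_st_sZ_s\big)\Big)\le-d(U_j),
\]
where the $t_s$ are the integers in that block. Summing over the blocks gives
\[
\hh(\Theta\mathbf Z+Y)\le-r\sum c_j'd(U_j)=\hh(\Theta\mathbf Z).
\]
That is, $\II(Z';\mathbf Z+\Theta^{-1}Y)=0$. Let $C_{s\alpha}$ be the blocks of $\Theta^{-1}$, and put $G_{s\alpha}=C_{s\alpha}B_{j(\alpha)}$. The $s$-th block of $\mathbf Z+\Theta^{-1}Y$ is $Z_s+G_{s\alpha}Z'$, so $G_{s\alpha}\in\mathcal A$. Moreover,
\begin{equation}\label{gen}
EG_{s\alpha}\subset U_{j(\alpha)},\qquad\sum_\alpha t_{\alpha s'}G_{s\alpha}=\delta_{ss'}\,\mathrm{Id}.
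\end{equation}

Collect the matrices $G_{s\alpha}$ for all the vertices $c'$. Apply Lemma~\ref{vector} to the countable unital ring which they generate, and let $v$ be the resulting vector. Let $W_\ell$ be the $\Q$-span of the vectors $vG$, where $G$ is a product of at most $\ell$ generators. Then $W_\ell\cap K_i=W_\ell\cap K_i'$ for all $i$ and $\ell$.

For each vertex $c'$, consider the $\Q$-linear map
\[
W_\ell^{\,r}\to\bigoplus_\alpha(W_{\ell+1}\cap U_{j(\alpha)}),\qquad(w_s)_s\mapsto\Big(\sum_sw_sG_{s\alpha}\Big)_\alpha .
\]
By \eqref{gen} it is well defined and injective. Comparing dimensions and averaging over the vertices, we get
\[
\dim_\Q W_\ell\le\sum_jc_j\dim_\Q(W_{\ell+1}\cap U_j).
\]
The entries of a product of at most $\ell$ generators are integer polynomials of degree at most $\ell$ in finitely many fixed numbers. So $\dim_\Q W_\ell$ grows at most polynomially. Hence $\dim_\Q W_\ell\ge(1-\varepsilon)\dim_\Q W_{\ell+1}$ for some $\ell$, and we take $W=W_{\ell+1}$.
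\end{proof}

\section{The Local Operator on Mixed-Norm Lebesgue Spaces}

Put $c_{j,i}=\tilde a_{j,i}-\tilde a_{j,i-1}\ge0$, where $\tilde a_{j,0}=0$. Summation by parts gives
\[
\langle\tilde a,e\rangle=\sum_{j,i}c_{j,i}\,e(U_{j,i})\qquad\text{whenever }e(0)=0.
\]
Thus \eqref{BL} is condition \eqref{sub} for the spaces $U_{j,i}$ with weights $c_{j,i}$.

\subsection{Proof of Theorem~\ref{main}: The Necessity}

Write $\|t\|$ for the distance from $t$ to $\mathbb Z$, and let $0<\eta<1/2$. Suppose that $w_1,\dots,w_s$ are linear forms in $(u',u'')$ whose restrictions to $u''=0$ are linearly independent over $\Q$. By Weyl's criterion, the proportion of points $u'$ in a fixed ball at which $\|Rw_i(u',u'')\|\le\eta$ for all $i$ tends to $(2\eta)^s$ as $R\to\infty$, uniformly in $u''$.

Let $(a,q)$ be admissible, and let $\Gamma$ be the group generated by a $\Q$-basis of $W$. For each $j$, choose a basis of $\Gamma\cap U_{j,1}$ which contains a basis of every $\Gamma\cap U_{j,i}$. Its elements have the form $\xi\circ l_j$. Let $f_j$ be the indicator function of the set of $u\in[-C,C]^{n_j}$ with $\|R\xi(u)\|\le C\eta$ for all these $\xi$. Here $C$ is a large constant and $\eta$ is small. Integrating one coordinate at a time, we get for large $R$
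\[
\prod_j\|f_j\|_{L^{\vec p_j}}\lesssim\eta^{\langle a,e_W\rangle}.
\]

Let $s=\dim_\Q W$ and $s_0=\dim_\Q(W\cap U_0)$. Extend a basis of $\Gamma\cap U_0$ to a basis $w_1,\dots,w_s$ of $\Gamma$. If $|x|,|y|\le1$ and $\|Rw_i(x,y)\|\le\eta$ for all $i$, then $f_j(l_j(x,y))=1$ for all $j$. Hence, for large $R$, we have $Sf\gtrsim\eta^{s-s_0}$ on a set of measure $\gtrsim\eta^{s_0}$. It follows that
\[
\eta^{s+(1/q-1)s_0}\lesssim\eta^{\langle a,e_W\rangle},
\]
with a constant independent of $\eta$. Letting $\eta\to0$ proves (i). In particular, if $((1+\varepsilon)a,q)$ is admissible, then $\kappa(a,q)\le1/(1+\varepsilon)$.

\subsection{Proof of Theorem~\ref{main}: The Sufficiency}

It is enough to consider functions $f_j$ which are supported in a fixed large cube and lie between two positive constants there. Let $\Phi=\prod_jf_j\circ l_j$ on $\{|x|\le1,|y|\le1\}$, and put $g=Sf$. Let $Z=(X,Y)$ have density $g(x)^{q-1}\Phi(x,y)/\|g\|_q^q$. Then $X$ has density $g^q/\|g\|_q^q$. Writing $D(K)=-h(Z_K)$, with the standard bases in $E$ and $U_0$, we find
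\[
D(E)+(1/q-1)D(U_0)=\E\log\Phi(Z)-\log\|g\|_q .
\]
For a real random variable $\xi$, Jensen's inequality gives $\E\log\varphi(\xi)\le\log\|\varphi\|_p-h(\xi)/p$. Apply this to the coordinates of $l_jZ$ in turn, each time conditioning on the later ones. We obtain
\begin{equation}\label{dual}
\log\frac{\|Sf\|_q}{\prod_j\|f_j\|_{L^{\vec p_j}}}\le\langle a,D\rangle-D(E)-(1/q-1)D(U_0)+O(1),
\end{equation}
uniformly for $a$ in bounded sets.

Assume \eqref{BL}. Let $\rho$ and $\rho_{j,i}$ be the densities of $Z$ and $Z_{U_{j,i}}$. By Jensen's inequality and Proposition~\ref{bcct}(i),
\[
\langle\tilde a,D\rangle-D(E)=\E\log\frac{\prod\rho_{j,i}(Z_{U_{j,i}})^{c_{j,i}}}{\rho(Z)}\le O(1).
\]
Also $\langle a,D\rangle\le\langle\tilde a,D\rangle+O(1)$ and $D(U_0)\ge-O(1)$. So \eqref{dual} shows that $(a,q)$ is admissible.

Now suppose that $((1+1/\nu)a,q)$ is not admissible for any $\nu\ge1$. By \eqref{dual} there are $Z_\nu$ with
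\[
(1+1/\nu)\langle a,D_\nu\rangle\ge D_\nu(E)+(1/q-1)D_\nu(U_0)+\nu .
\]
Since $-O(1)\le D_\nu(K)\le D_\nu(E)+O(1)$ for each $K$, we have $M_\nu:=D_\nu(E)\to\infty$. Let $d$ be the deficiency of this sequence. By Lemma~\ref{poly}(i),
\[
1+(1/q-1)d(U_0)\le\langle a,d\rangle\le\langle\tilde a,d\rangle\le d(E)=1 .
\]
Therefore $\sum c_{j,i}d(U_{j,i})=d(E)$. Moreover, $d(U_{j,i+1})=d(U_{j,i})$ whenever $a_{j,i}<\tilde a_{j,i}$, and $d(U_0)=0$ if $q<1$.

Apply Theorem~\ref{inverse} to these pairs of subspaces, including the pair $0\subset U_0$ if $q<1$. For every $\varepsilon>0$ we get $W$ with
\[
\langle a,e_W\rangle=\langle\tilde a,e_W\rangle\ge(1-\varepsilon)\dim_\Q W,\qquad(1/q-1)\dim_\Q(W\cap U_0)=0 .
\]
Hence $\kappa(a,q)\ge1$, which proves (ii).\qed

\subsection{Proof of Corollary~\ref{generic}}

Suppose that $K$ violates \eqref{BL}. We show that $\kappa(a,q)>1$. Fix a basis $b_1,\dots,b_s$ of $K$, and expand bases of all the spaces $K\cap U_{j,i}$ in it. Let $A_\ell\subset\R$ be the $\Q$-span of the monomials of degree at most $\ell$ in the coefficients, and put $W=\bigoplus_tA_\ell b_t$. Then
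\[
\dim_\Q W=s\dim_\Q A_\ell,\qquad e_W(U_{j,i})\ge\dim(K\cap U_{j,i})\dim_\Q A_{\ell-1}.
\]
Since $\dim_\Q A_\ell$ grows at most polynomially, we can choose $\ell$ so that $\langle\tilde a,e_W\rangle>\dim_\Q W$.

Let $l_j'=g_jl_jg$. Here $g\in GL_N(\R)$, and $g_j$ is an invertible block diagonal matrix whose blocks begin at the indices $i$ with $a_{j,i}=\tilde a_{j,i}$. For these indices, which include all those with $c_{j,i}>0$, we have $U'_{j,i}=U_{j,i}\,g$. Since $W$ is countable, almost every choice of $g$ and the $g_j$ has the following properties:
\begin{enumerate}
\item $Wg\cap U_0=0$;
\item $Wg\cap U'_{j,i}=Wg\cap U'_{j,i+1}$ whenever $a_{j,i}<\tilde a_{j,i}$;
\item the entries of the $l_j'$ are algebraically independent.
\end{enumerate}
For (ii), note that within a block all subspaces after the first lie in a generic hyperplane. For (iii), note that a nonzero integer polynomial in these entries does not vanish when $g$ and the $g_j$ are identities. By (i) and (ii), $\kappa(a,q)>1$ for the maps $l_j'$.

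By (iii), the fields generated by the entries of the $l_j'$ and of the $l_j$ are isomorphic, entry by entry. Since $\R$ has the same dimension over both fields, there is a bijection of $\R$ which is semilinear with respect to this isomorphism. Applied to each coordinate, it is $\Q$-linear, maps $U'_{j,i}$ onto $U_{j,i}$, and preserves $U_0$. So $\kappa(a,q)>1$ for the maps $l_j$ as well. The corollary now follows from Theorem~\ref{main}.\qed

\section{The Fractional Integral}

When (ii) holds, let $H_j$ be the orthogonal complement of $D_jV_*$ in $\R^{n_j}$. Put $\bar n_j=\dim H_j$, $\bar n=n-\dim V_*$ and $J=\{j:\bar n_j>0\}$. Then (i) becomes
\begin{equation}\label{hom}
\sum_j\bar n_j/p_j=\bar n/q+N-n-\lambda .
\end{equation}

\subsection{Proof of Theorem~\ref{frac}: The Necessity}

Admissibility follows from $Sf\le T_\lambda f$ for $f_j\ge0$, and (i) follows by dilation. For (ii), let $f_j$ be the indicator function of the $C$-neighbourhood of $D_j\{v\in V:|v|\le R\}$. Then $T_\lambda f\gtrsim1$ on the unit neighbourhood of $\{v\in V:|v|\le R\}$, and we let $R\to\infty$.

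For (iii), let $M$ be a large integer and put
\[
f_j(u)=\big(1+\mathrm{dist}(u,D_jV_*)\big)^{-\bar n_j/p_j}\chi_{\{|u|\le C2^M\}}(u).
\]
Then $\prod\|f_j\|_{p_j}\lesssim2^{M\dim V_*/q}M^{\sigma}$, where $\sigma=\sum_{j\in J}1/p_j$. Let $1\le t\le M$, $|x|\le2^M$ and $\mathrm{dist}(x,V_*)\le2^t$. By \eqref{hom}, the region $2^{t-1}<|y|\le2^t$ contributes $\gtrsim2^{-t\bar n/q}$ to $T_\lambda f(x)$. Hence $\|T_\lambda f\|_q\gtrsim2^{M\dim V_*/q}M^{1/q_*}$, both when $\bar n>0$ and when $\bar n=0$. Thus $\sigma\ge1/q_*$.

\subsection{Proof of Theorem~\ref{frac}: The Sufficiency}

We may assume that $f_j\ge0$, and we omit the functions with $p_j=\infty$. Put $s_j=p_j/(1+\varepsilon)$ and
\[
T^tf(x)=\int_{|y|\le2^t}\prod_jf_j(l_j(x,y))\,dy,\qquad\text{so that}\quad T_\lambda f\lesssim\sum_{t\in\mathbb Z}2^{-t\lambda}T^tf.
\]
For $u\in H_j$, let $g_j(u)=\|f_j(u+\cdot)\|_{L^{p_j}(D_jV_*)}$. Let $F_{j,t}(u)$ and $G_{j,t}(u)$ be the $L^{s_j}$ averages of $f_j$ and $g_j$ over the balls of radius $C2^t$ centred at $u$. By Minkowski's inequality,
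\begin{equation}\label{mink}
\|F_{j,t}(u+\cdot)\|_{L^{p_j}(D_jV_*)}\lesssim G_{j,t}(u),\qquad u\in H_j.
\end{equation}

Let $\bar D_j:V_*^\perp\to H_j$ be $D_j$ followed by the orthogonal projection. By the maximality of $V_*$, these maps satisfy (ii) strictly for every nonzero subspace. So we can choose $p_j<r_j<\infty$ such that they satisfy (ii) with $r_j$ in place of $p_j$. Let $\E_t$ denote averaging over the dyadic cubes of side $2^t$. For $j\in J$, put
\[
\beta_{j,t}=2^{t\bar n_j(1/p_j-1/r_j)}\big\|(\E_tg_j^{s_j})^{1/s_j}\big\|_{r_j}.
\]
We claim that
\begin{equation}\label{HL}
\sum_t\beta_{j,t}^{p_j}\lesssim\|f_j\|_{p_j}^{p_j}.
\end{equation}
Indeed, let $\rho=r_j/s_j$. For $1\le\tau\le\rho$ we have $2^{-t\bar n_j/\rho}\|\E_t\varphi\|_\rho\le2^{-t\bar n_j/\tau}\|\varphi\|_\tau$. So the left-hand side, as a function of $t\in\mathbb Z$ with weight $2^{t\bar n_j}$, defines a sublinear operator of weak type $(\tau,\tau)$. By the Marcinkiewicz theorem it is bounded for $\tau=p_j/s_j$. Taking $\varphi=g_j^{s_j}$ gives \eqref{HL}.

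\subsubsection{The Case $V_*\ne\R^n$}

Apply the local estimate on every unit ball and integrate over its centre. Then use Proposition~\ref{bcct}(iii) on the cosets of $V_*$ together with \eqref{mink}. Finally, use Proposition~\ref{bcct}(ii) on $V_*^\perp$, for the maps $\bar D_j$ onto their ranges and $c_j=q/r_j$. We get
\[
\|T^0f\|_q^q\lesssim\int_{\R^n}\prod_jF_{j,0}(D_jx)^q\,dx\lesssim\int_{V_*^\perp}\prod_jG_{j,0}(\bar D_jx)^q\,dx\lesssim\prod_{j\in J}\beta_{j,0}^q\prod_{j\notin J}\|f_j\|_{p_j}^q .
\]
By dilation and (i), the same bound holds for $\|2^{-t\lambda}T^tf\|_q^q$ with $\beta_{j,t}$ in place of $\beta_{j,0}$. Since $q\le1$, we may add these bounds over $t$. As $\sum_{j\in J}q/p_j\ge1$, H\"older's inequality and \eqref{HL} finish the proof in this case.

\subsubsection{The Case $V_*=\R^n$}

We use the inequality $\|\sum_t\varphi_t\|_q\lesssim\|\sum_t\E_t\varphi_t\|_q$ for $\varphi_t\ge0$, which is due to Burkholder \cite{Bu}. It is trivial for $q=1$. For $q<1$, put $\Psi_t=\sum_{t'\ge t}\E_{t'}\varphi_{t'}$ and $\Psi=\sum_t\E_t\varphi_t$. For $\theta>0$,
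\[
\int\min\Big(\sum_t\varphi_t,\theta\Big)\le\theta|\{\Psi>\theta\}|+\sum_t\int_{\{\Psi_t\le\theta\}}\E_t\varphi_t\le2\int\min(\Psi,\theta).
\]
Integrating against $\theta^{q-2}d\theta$ gives the inequality.

In the present case the local estimate holds with target $L^1$. By \eqref{hom}, it yields
\[
\E_t(2^{-t\lambda}T^tf)(x)\lesssim\prod_j2^{t\bar n_j/p_j}F_{j,t}(D_jx).
\]
On $D_j\R^n$, define
\[
\Phi_j=\Big(\sum_t2^{t\bar n_j}F_{j,t}^{p_j}\Big)^{1/p_j}\quad(j\in J),\qquad\Phi_j=\sup_tF_{j,t}\quad(j\notin J).
\]
Then $\|\Phi_j\|_{p_j}\lesssim\|f_j\|_{p_j}$. For $j\in J$ this follows from \eqref{mink}, the bound $2^{t\bar n_j/p_j}G_{j,t}(0)\lesssim\beta_{j,t}$ and \eqref{HL}. For $j\notin J$ it is the Hardy--Littlewood maximal theorem. Since $\sum_{j\in J}1/p_j\ge1$, H\"older's inequality in $t$ gives
\[
\|T_\lambda f\|_q\lesssim\Big\|\prod_j\Phi_j\circ D_j\Big\|_q .
\]
Proposition~\ref{bcct}(iii) with $c_j=q/p_j$ completes the proof.\qed

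\section{The Case $l_j(x,y)=x-\theta_jy$}

In this section we prove Corollary~\ref{slopes}. Here $D_j$ is the identity and $\sum1/p_j>1/q$. So $V_*=0$, and (i)--(iii) of Theorem~\ref{frac} hold. Only the local problem remains.

Write $a_j=1/p_j$ and $U_j=U_{j,1}$. After a linear change of coordinates in $E$,
\[
U_1=\{(0,\xi):\xi\in\R^n\},\qquad U_j=\{(\xi,\gamma_j\xi):\xi\in\R^n\}\quad(j=0,2,3,\dots,k),
\]
with $\gamma_2=0$ and $\gamma_3=1$. Any two of these spaces are complementary. Hence \eqref{BL} holds for $a_j\le1$, $\sum a_j\le2$, since the vertices of this polytope are sums of at most two distinct unit vectors. This proves the first assertion.

(i) Suppose that $\gamma_0\notin\mathbb F$. Fix $\xi\ne0$, and let $A_\ell$ be the $\Q$-span of the monomials of degree at most $\ell$ in $\gamma_4,\dots,\gamma_k$. The space $W=A_\ell\xi\times A_\ell\xi$ satisfies $W\cap U_0=0$, and $e_W(U_j)\ge\dim_\Q A_{\ell-1}$ for $j\ge1$. By polynomial growth, $\kappa(a,q)\ge\frac12\sum a_j$. So $(a,q)$ is not admissible when $\sum a_j>2$.

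(ii) Suppose that $\gamma_0\in\mathbb F$, $a\in(0,1)^k$ and $\sum a_j=2$. We show that $\kappa(a,q)<1$. Suppose that $W$ gives a ratio at least $1-\varepsilon$ in the definition of $\kappa$. Put $w=\frac12\dim_\Q W$. All dimensions below are over $\Q$, and the implied constants do not depend on $W$.

We have $e_W(U_i)+e_W(U_j)\le2w$ for $i\ne j$. Also, $a$ is a convex combination, with positive coefficients, of all the sums of two distinct unit vectors. Since $k\ge3$ and $q<1$, it follows that
\[
e_W(U_j)=w+O(\varepsilon w)\quad(j\ge1),\qquad e_W(U_0)=O(\varepsilon w).
\]
Let $P=\{\xi:(\xi,0)\in W\}$ and $P'=\{\xi:(0,\xi)\in W\}$. Then $P\times P'$ has codimension $O(\varepsilon w)$ in $W$. So $\{\xi\in P:\gamma_j\xi\in P'\}$ has dimension $w+O(\varepsilon w)$ for $j\ge3$. Taking $j=3$, we see that $B=P\cap P'$ has dimension $w+O(\varepsilon w)$.

For $\gamma\in\R$, let $\rho(\gamma)$ be the codimension of $\{\xi\in B:\gamma\xi\in B\}$ in $B$. Then $\rho(\gamma_j)=O(\varepsilon w)$ for $j\ge3$. The function $\rho$ vanishes on $\Q$ and satisfies
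\[
\rho(\gamma+\gamma'),\ \rho(\gamma\gamma')\le\rho(\gamma)+\rho(\gamma'),\qquad\rho(1/\gamma)=\rho(\gamma).
\]
Hence $\rho(\gamma_0)=O(\varepsilon w)$, and so $e_W(U_0)\ge w-O(\varepsilon w)$. This is impossible for small $\varepsilon$.

By Theorem~\ref{main}, $((1+\varepsilon)a,q)$ is admissible for some $\varepsilon>0$. By H\"older's inequality, admissibility is preserved when the entries of $a$ decrease. So Theorem~\ref{frac} applies at all points near $a$.\qed

\small
\begin{thebibliography}{99}

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities, \emph{Math. Res. Lett.} 17 (2010), 647--666.

\bibitem{Bo} J. Bourgain, On the dimension of Kakeya sets and related maximal inequalities, \emph{Geom. Funct. Anal.} 9 (1999), 256--282.

\bibitem{BLO} R. M. Brown, C. W. Lee and K. A. Ott, Estimates for Brascamp--Lieb forms in $L^p$-spaces with power weights, \emph{Proc. Amer. Math. Soc.} 149 (2021), 747--760.

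\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

\bibitem{CS} T. Chen and W. Sun, Extension of multilinear fractional integral operators to linear operators on mixed-norm Lebesgue spaces, arXiv:1902.04527.

\bibitem{CS2} T. Chen and W. Sun, Bilinear fractional integral operators, arXiv:2002.01187.

\bibitem{Ch} M. Christ, On certain elementary trilinear operators, \emph{Math. Res. Lett.} 8 (2001), 43--56.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} 52 (2004), B52f.

\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, Algorithmic and optimization aspects of Brascamp--Lieb inequalities, via operator scaling, \emph{Geom. Funct. Anal.} 28 (2018), 100--145.

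\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture of Marton, \emph{Ann. of Math.} 201 (2025), 515--549.

\bibitem{G} L. Grafakos, On multilinear fractional integrals, \emph{Studia Math.} 102 (1992), 49--56.

\bibitem{GK} L. Grafakos and N. Kalton, Some remarks on multilinear maps and interpolation, \emph{Math. Ann.} 319 (2001), 151--180.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, \emph{Comput. Complexity} 26 (2017), 717--763.

\bibitem{KT} N. H. Katz and T. Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.

\bibitem{KS} C. E. Kenig and E. M. Stein, Multilinear estimates and fractional integration, \emph{Math. Res. Lett.} 6 (1999), 1--15.

\bibitem{KM} I. Kontoyiannis and M. Madiman, Sumset and inverse sumset inequalities for differential entropy and mutual information, \emph{IEEE Trans. Inform. Theory} 60 (2014), 4503--4514.

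\bibitem{KL} S. Konyagin and I. {\L}aba, Distance sets of well-distributed planar sets for polygonal norms, \emph{Israel J. Math.} 152 (2006), 157--179.

\bibitem{T1} T. Tao, Sumset and inverse sumset theory for Shannon entropy, \emph{Combin. Probab. Comput.} 19 (2010), 603--639.

\bibitem{T2} T. Tao, Sum-difference exponents for boundedly many slopes, and rational complexity, preprint, 2025.

\bibitem{V} S. I. Valdimarsson, Optimisers for the Brascamp--Lieb inequality, \emph{Israel J. Math.} 168 (2008), 253--274.

\end{thebibliography}

\end{document}
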